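\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{tm}{Theorem}[section]
\newtheorem{prop}[tm]{Proposition}
\newtheorem{lem}[tm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\sgn}{sgn}

\title{A short proof of the existence of traveling wave solutions of parabolic-parabolic chemotaxis systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent This paper concerns traveling waves connecting $(\frac ab,\frac ab)$ and $(0,0)$ for the chemotaxis system
\begin{equation*}
\begin{cases}
u_t=\Delta u-\chi\nabla\cdot(u\nabla v)+u(a-bu),& x\in\R^N,\\
\tau v_t=\Delta v-v+u,& x\in\R^N.
\end{cases}
\end{equation*}
We give a short proof of the existence theorem of Salako and Shen \cite{SaSh2}. The wave profile is obtained as a fixed point of one explicit integral operator. Apart from the Schauder--Tychonoff and Arzel\`a--Ascoli theorems, only calculus on the line is used, and no parabolic equation is solved. The proof gives a wave for every $\tau\ge0$, $0\le\chi<\frac b2$ and $c\ge2\sqrt a$. When $c>2\sqrt a$, its profile satisfies
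$$\lim_{x\to\infty}\frac{U(x)}{e^{-\mu x}}=1,$$
where $\mu\in(0,\sqrt a)$ and $\mu+\frac a\mu=c$. A Riccati equation shows that there are no slower waves. Hence the minimal wave speed is $2\sqrt a$ for all $\tau\ge0$ and $0\le\chi<\frac b2$.
\end{abstract}

\section{Introduction}

The models of Keller and Segel \cite{KeSe1,KeSe2} describe a population, of density $u$, that moves up the gradient of a chemical, of density $v$. When the population produces the chemical and grows logistically, one is led to
\begin{equation}\label{main}
\begin{cases}
u_t=\Delta u-\chi\nabla\cdot(u\nabla v)+u(a-bu),& x\in\R^N,\\
\tau v_t=\Delta v-v+u,& x\in\R^N,
\end{cases}
\end{equation}
where $a,b>0$ and $\chi,\tau\ge0$. For $\chi=0$ the first equation is the Fisher--KPP equation \cite{Fis,KPP}, whose fronts from $\frac ab$ to $0$ have exactly the speeds $c\ge2\sqrt a$.

By a {\it traveling wave solution} of \eqref{main} with speed $c$ and direction $\xi\in S^{N-1}$ we always mean a nonnegative classical solution $(U(x\cdot\xi-ct),V(x\cdot\xi-ct))$ such that
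\begin{equation}\label{ends}
(U,V)(-\infty)=\Big(\frac ab,\frac ab\Big),\qquad (U,V)(\infty)=(0,0).
\end{equation}
Neither $N$ nor $\xi$ plays a role, since the equations for the profile are
\begin{equation}\label{profile}
\begin{cases}
U''+\big((c-\chi V')U\big)'+U(a-bU)=0,& x\in\R,\\
V''+\tau cV'-V+U=0,& x\in\R.
\end{cases}
\end{equation}

To recall what is known, put
$$
c_\mu=\mu+\frac a\mu,\qquad \mu_\tau=\min\Big\{\sqrt a,\ \sqrt{\tfrac{1+\tau a}{(1-\tau)_+}}\Big\},
$$
with the convention $1/0=\infty$. For $0<\chi<\frac b2$ put $c^*(\chi)=c_{\mu^*(\chi)}$, where
$$
\mu^*(\chi)=\sup\Big\{0<\mu<\min\{1,\sqrt a\}\ \Big|\ \frac{\mu(\mu+\sqrt{1-\mu^2})}{1-\mu^2}\le\frac{b-\chi}{\chi}\Big\}.
$$

\begin{itemize}
\item For $\tau=0$ and $0<\chi<\frac b2$, Salako and Shen \cite{SaSh1} found waves of every speed $c>c^*(\chi)$. For $\tau>0$ and small $\chi$, they found in \cite{SaSh2} waves for a bounded interval of speeds, and they excluded the speeds $c<2\sqrt a$. These are Theorems C and D of \cite{SaSh2}, restated below under the same letters.

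\item For $0<\chi<\frac b2$, the range of speeds was later enlarged to $c\ge c_{\mu_\tau}$, by Salako, Shen and Xue \cite{SaShXu} for $\tau=0$ and by Salako and Shen \cite{SaSh3} for $\tau\ge0$. One has $c_{\mu_\tau}=2\sqrt a$ if and only if $\tau\ge\frac12(1-\frac1a)_+$. For smaller $\tau$, the minimal speed was left open in \cite{SaSh3}.
\end{itemize}

We prove the following two existence results.

\medskip
\noindent{\bf Theorem A.} {\it Let $\tau\ge0$, $0\le\chi<\frac b2$ and $c>2\sqrt a$, and let $\mu\in(0,\sqrt a)$ satisfy $c_\mu=c$. Then \eqref{main} has a traveling wave solution with speed $c$ such that
\begin{equation}\label{tail}
\lim_{x\to\infty}\frac{U(x)}{e^{-\mu x}}=1.
\end{equation}}

\noindent{\bf Theorem B.} {\it Let $\tau\ge0$ and $0\le\chi<\frac b2$. Then \eqref{main} also has a traveling wave solution with speed $2\sqrt a$.}

\medskip
The main theorem of \cite{SaSh2} follows at once from Theorem A alone.

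\medskip
\noindent{\bf Theorem C} (Salako--Shen). {\it One can assign to each $\tau>0$ a number $\chi^*_\tau\in(0,\frac b2)$, and to each $\chi\in(0,\chi_\tau^*)$ numbers $c^{**}(\chi,\tau)>c^*(\chi,\tau)\ge2\sqrt a$, with the following properties. If $c^*(\chi,\tau)<c<c^{**}(\chi,\tau)$, then $c=c_\mu$ for exactly one $\mu\in(0,\mu_\tau)$, and \eqref{main} has a traveling wave solution with speed $c$ satisfying \eqref{tail}. For each $\tau>0$,
$$
\lim_{\chi\to0+}c^*(\chi,\tau)=c_{\mu_\tau},\qquad \lim_{\chi\to0+}c^{**}(\chi,\tau)=\infty .
$$
Finally, $\lim_{\tau\to0+}\chi^*_\tau=\frac b2$ and, for each $\chi\in(0,\frac b2)$,
$$
\lim_{\tau\to0+}c^*(\chi,\tau)=c^*(\chi),\qquad \lim_{\tau\to0+}c^{**}(\chi,\tau)=\infty .
$$}

We also give a short proof of the accompanying nonexistence result.

\medskip
\noindent{\bf Theorem D} (Salako--Shen). {\it Let $\tau\ge0$ and $\chi\ge0$. Every traveling wave solution of \eqref{main} has speed $c\ge2\sqrt a$.}

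\medskip
\noindent{\bf Remark 1.}
\begin{description}
\item[(i)] The particular thresholds constructed in \cite{SaSh2} satisfy $\chi^*_\tau<\frac b2$ and $c^*(\chi,\tau)\ge2\sqrt a$. So Theorem A covers every triple $(\tau,\chi,c)$ treated there.

\item[(ii)] Let $m=\frac{1+\tau a}{(1-\tau)_+}$. Then $c_{\mu_\tau}=2\sqrt a$ if $a\le m$, and $c_{\mu_\tau}=\sqrt m+\frac a{\sqrt m}$ if $a\ge m$. In \cite{SaSh2} the second value is printed as $m+\frac am$. This is a misprint, since the proof there shows that the decay rate belonging to $c^*(\chi,\tau)$ tends to $\mu_\tau$. The printed value is also covered by Theorem A; see Section \ref{secC}.

\item[(iii)] By Theorems A, B and D, the set of wave speeds is $[2\sqrt a,\infty)$ whenever $\chi<\frac b2$. In this range of $\chi$, this answers the question left open in \cite{SaSh3}. We have not found the speeds $2\sqrt a\le c<c_{\mu_\tau}$ treated for all such $\chi$ elsewhere.
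\end{description}

The proof in \cite{SaSh2} freezes the function $u$ that generates the chemical, solves a parabolic equation for the population, and applies Schauder's theorem to the map sending $u$ to the limit of the solution as $t\to\infty$. Compactness of this map rests on semigroup estimates in fractional power spaces, and continuity on a uniqueness lemma from \cite{SaSh1}. The limit of the wave at $-\infty$ is deduced from global existence and stability theorems for an auxiliary parabolic-elliptic system. The sharper paper \cite{SaSh3}, which is the closest to ours, also passes through the Cauchy problem and a stability theorem, and so does the recent work \cite{She} on $\tau=0$.

Here the map is given by a formula. We keep the drift in divergence form and invert $k^2-\partial_{xx}$, so that the derivative falls on the Green's function $G$. Since $|G'|=kG$, the drift contributes a term of order $k$ to the integrand, and the shift $k^2$ dominates it. For large $k$ the integrand is therefore monotone, which replaces the comparison principle, and compactness and continuity can be read off from the formula. The limit at $-\infty$ is found by evaluating the profile equation at almost extremal points. The results of \cite{SaSh2} on the auxiliary Cauchy problem are thus not needed, and we do not reprove them. The restriction $\mu<\mu_\tau$ disappears because the sub-solution only requires $V$ to decay at {\it some} exponential rate, which may be smaller than $\mu$.

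Several ingredients are borrowed. Freezing the chemical and trapping $u$ between exponential super- and sub-solutions is the strategy of \cite{SaSh1,SaSh2}. The exponential kernel for $V$, the bound $\frac a{b-\chi}$, and the shapes of the functions $U^\pm$ below are found in \cite{SaSh3}; see also \cite{SaShXu}. Turning a wave equation into a monotone integral equation by a large shift, and then applying Schauder's theorem, is a standard device for delayed reaction-diffusion equations (Wu and Zou \cite{WuZo}, Ma \cite{Ma}). Proposition \ref{limit} is a stationary form of the comparison of upper and lower limits in \cite{SaSh2,SaSh3}, an idea related to \cite{TeWi}. The limiting argument for Theorem B is of a kind familiar from the nonlocal Fisher--KPP equation \cite{BNPR}, and the Riccati substitution is classical in Sturm theory. For constructions of chemotactic waves through problems on bounded intervals, see \cite{NaPeRy,IsSaSh,HeRe}. No result of these papers is used in our proofs.

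Section 2 reduces \eqref{profile} to a scalar nonlocal equation and studies its solutions at infinity. Section 3 provides the super- and sub-solutions. The integral operator and the proofs of Theorems A--D are in Section 4.

\section{The induced nonlocal equation}

Until Section \ref{secD} we assume that $\tau\ge0$, $c>0$ and $0\le\chi<\frac b2$. Set
\begin{equation}\label{Mdelta}
M=\frac a{b-\chi},\qquad \delta=\frac{a-\chi M}{b}=\frac{a(b-2\chi)}{b(b-\chi)},\qquad\text{so that}\quad 0<\delta\le\frac ab\le M .
\end{equation}
Let $\alpha,\beta>0$ be determined by $\alpha\beta=1$ and $\alpha-\beta=\tau c$. Note that $\alpha+\beta\ge2$. For bounded continuous $u$, consider the left and right averages
$$
Y(x)=\alpha\int_0^\infty e^{-\alpha s}u(x-s)\,ds,\qquad Z(x)=\beta\int_0^\infty e^{-\beta s}u(x+s)\,ds .
$$
They satisfy $Y'=\alpha(u-Y)$ and $Z'=\beta(Z-u)$. We define $V_u$ by the first formula below, and the other two follow:
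\begin{equation}\label{V}
V_u=\frac{\beta Y+\alpha Z}{\alpha+\beta},\qquad V_u'=\frac{Z-Y}{\alpha+\beta},\qquad V_u''=\frac{\alpha Y+\beta Z}{\alpha+\beta}-u .
\end{equation}
Hence $V_u''+\tau cV_u'-V_u+u=0$, and
\begin{equation}\label{Vbounds}
V_u\ge0,\qquad |V_u'|\le M,\qquad -u\le V_u''\le M\qquad\text{whenever } 0\le u\le M .
\end{equation}
By dominated convergence, if $u$ has a limit at $\infty$ or at $-\infty$, then $V_u$ has the same limit there. Define
\begin{align}
\cL_u\phi&=\phi''+\big((c-\chi V_u')\phi\big)'+\phi(a-b\phi)\nonumber\\
&=(\phi''+c\phi'+a\phi)-\chi V_u'\phi'-(\chi V_u''+b\phi)\phi .\label{L}
\end{align}
If $U\in C^2(\R)$ is bounded and $\cL_UU=0$, then $(U,V_U)$ solves \eqref{profile}.

\begin{prop}\label{limit}
Let $U\in C^2(\R)$ satisfy $0\le U\le M$ and $\cL_UU=0$. If $\liminf_{x\to-\infty}U(x)>0$, then $U(-\infty)=\frac ab$. The same holds with $\infty$ in place of $-\infty$.
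\end{prop}

\begin{proof}
Let $0<I\le S$ be the lower and upper limits of $U$ at the end considered. By Fatou's lemma, the limit points of $Y$ and $Z$ at that end lie in $[I,S]$. So $\limsup|V_U''|\le S-I$ there, by \eqref{V}.

Take $y_n$ tending to that end with $U(y_n)\to S$, and let $x_n$ maximize $U(x)-(x-y_n)^2/|y_n|$ over $\R$. Then $U(x_n)\ge U(y_n)$ and $(x_n-y_n)^2\le M|y_n|$. Hence $x_n$ tends to the same end, and
$$
U(x_n)\to S,\qquad U'(x_n)=\frac{2(x_n-y_n)}{|y_n|}\to0,\qquad U''(x_n)\le\frac2{|y_n|}.
$$
Evaluate $\cL_UU=0$ at $x_n$, let $n\to\infty$, and divide by $S$. This gives the first of the inequalities
$$
bS-\chi(S-I)\le a\le bI+\chi(S-I).
$$
The second is obtained in the same way, by taking $U(y_n)\to I$, minimizing $U(x)+(x-y_n)^2/|y_n|$, and dividing by $I$. Together they give $(b-2\chi)(S-I)\le0$. Thus $S=I$, and then $S=I=\frac ab$.
\end{proof}

\section{Super- and sub-solutions}

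In this section $c=c_\mu$ with $0<\mu<\sqrt a$, so that $\mu^2-c\mu+a=0$ and $c>2\mu$. Fix
$$0<\ep<\min\{\mu,\ \alpha,\ c-2\mu\}.$$
For $R\ge0$ with $e^{-\mu R}\le\delta$, define
$$
U^+(x)=\min\{M,e^{-\mu x}\},\qquad
U^-(x)=\begin{cases}
\frac{\ep}{\mu+\ep}\,e^{-\mu R},& x\le R,\\[3pt]
e^{-\mu x}\big(1-\frac{\mu}{\mu+\ep}\,e^{-\ep(x-R)}\big),& x\ge R.
\end{cases}
$$
For $x\ge R$ we have $(U^-)'(x)=-\mu e^{-\mu x}(1-e^{-\ep(x-R)})$, so $U^-\in C^1(\R)$. Moreover,
$$0<U^-\le\min\{\delta,e^{-\mu x}\}\le U^+ .$$

\begin{tm}\label{barriers}
If $R$ is large enough, then the following hold for every continuous $u$ with $0\le u\le U^+$.
\begin{itemize}
\item[(1)] $\cL_uU^+\le0$ away from the corner of $U^+$.
\item[(2)] $\cL_uU^-\ge0$ for $x\ne R$.
\end{itemize}
\end{tm}

The proof uses the following bounds on the derivatives of $V_u$.

\begin{lem}\label{decay}
Let $K=\frac{\alpha}{\alpha-\ep}\max\{1,M\}$. If $u$ is continuous and $0\le u\le U^+$, then on $\R$,
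$$
\mu V_u'\le e^{-\mu x},\qquad |V_u'|\le Ke^{-\ep x},\qquad V_u''\le Ke^{-\ep x}.
$$
\end{lem}

\begin{proof}
From $0\le u\le e^{-\mu x}$ we get $Y\ge0$ and $Z\le\frac{\beta}{\beta+\mu}e^{-\mu x}$. Hence $\mu V_u'\le\frac{\mu}{\beta+\mu}\cdot\frac{\beta}{\alpha+\beta}\,e^{-\mu x}\le e^{-\mu x}$. Since $\ep<\mu$, we also have $u\le\max\{1,M\}e^{-\ep x}$ on $\R$. Therefore $0\le Y,Z\le Ke^{-\ep x}$, and \eqref{V} gives the other two bounds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{barriers}]
(1) By \eqref{L}, Lemma \ref{decay}, and the inequalities $-V_u''\le u\le U^+$,
$$
\cL_uM\le M(a+\chi M-bM)=0
$$
and
$$
\cL_ue^{-\mu x}=e^{-\mu x}\big(\chi\mu V_u'-\chi V_u''-be^{-\mu x}\big)\le(2\chi-b)e^{-2\mu x}\le0 .
$$

(2) For $x<R$, the function $U^-$ is a constant in $(0,\delta]$. By \eqref{Vbounds} and \eqref{Mdelta},
$$\cL_uU^-\ge U^-(a-\chi M-b\delta)=0 .$$
For $x>R$, we have $0<U^-\le e^{-\mu x}\le e^{-\ep x}$ and $|(U^-)'|\le\mu e^{-\mu x}$. Since
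$$(\mu+\ep)^2-c(\mu+\ep)+a=-\ep(c-2\mu-\ep),$$
formula \eqref{L} and Lemma \ref{decay} give
$$
\cL_uU^-\ge\Big[\frac{\mu\ep(c-2\mu-\ep)}{\mu+\ep}\,e^{\ep R}-\chi K(\mu+1)-b\Big]e^{-(\mu+\ep)x}.
$$
As $K$ depends on neither $u$ nor $R$, the bracket is positive for large $R$.
\end{proof}

\section{Traveling wave solutions}

\subsection{Proof of Theorem A}

For any $c>0$, choose $k>0$ so large that
\begin{equation}\label{k}
k^2\ge k(c+\chi M)+2bM .
\end{equation}
Let $G(x)=\frac1{2k}e^{-k|x|}$ be the Green's function of $k^2-\partial_{xx}$. For continuous $u,\phi:\R\to[0,M]$, define
\begin{equation}\label{T}
T_u\phi(x)=\int_\R G(x-y)\Big[k^2+a-b\phi(y)-k\sgn(x-y)\big(c-\chi V_u'(y)\big)\Big]\phi(y)\,dy .
\end{equation}
Since $G'(x)=-k\sgn(x)G(x)$, this says that
$$
T_u\phi=G*f+G'*g,\qquad\text{where}\quad f=(k^2+a-b\phi)\phi,\quad g=(c-\chi V_u')\phi .
$$

\begin{lem}\label{operator}
Let $u,\phi,\psi:\R\to[0,M]$ be continuous.
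\begin{itemize}
\item[(1)] If $\phi\le\psi$, then $T_u\phi\le T_u\psi$.
\item[(2)] $T_u\phi\in C^1(\R)$, and $|(T_u\phi)'|$ is bounded by a constant depending only on $a$, $k$ and $M$.
\item[(3)] If $T_u\phi=\phi$, then $\phi\in C^2(\R)$ and $\cL_u\phi=0$.
\item[(4)] If $\phi$ is $C^2$ with bounded derivatives on each of $(-\infty,x_0]$ and $[x_0,\infty)$, then
$$
T_u\phi-\phi=G*\cL_u\phi+\big(\phi'(x_0+)-\phi'(x_0-)\big)\,G(\cdot-x_0),
$$
where $\cL_u\phi$ is computed pointwise for $x\ne x_0$.
\end{itemize}
\end{lem}

\begin{proof}
(1) By \eqref{Vbounds} and \eqref{k}, the derivative of the integrand in \eqref{T} with respect to the value $\phi(y)\in[0,M]$ is at least $G(x-y)\,[k^2-2bM-k(c+\chi M)]\ge0$.

(2) Splitting the integrals at $y=x$ and differentiating, we find the continuous function
$$(T_u\phi)'=G'*f+k^2G*g-g .$$
Here $|f|\le(k^2+a)M$ and $|g|\le kM$, by \eqref{k}.

(3) By (2) and \eqref{Vbounds}, $g$ is $C^1$ with bounded derivative. Hence $\phi=G*(f+g')$, with $f+g'$ bounded and continuous. It follows that $\phi\in C^2(\R)$ and $k^2\phi-\phi''=f+g'$, which is the equation $\cL_u\phi=0$.

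(4) Now $g$ is Lipschitz, so $G'*g=G*g'$ and $T_u\phi=G*(k^2\phi-\phi'')+G*\cL_u\phi$. Integrating by parts twice, on the intervals cut out by $x$ and $x_0$, gives
$$
G*(k^2\phi-\phi'')(x)=\phi(x)+\big(\phi'(x_0+)-\phi'(x_0-)\big)\,G(x-x_0),
$$
which proves (4).
\end{proof}

We use the Schauder--Tychonoff theorem \cite{Tyc} in the following form: {\it a continuous map of a nonempty closed convex subset of a Fr\'echet space into itself has a fixed point if its image is relatively compact.}

\begin{proof}[Proof of Theorem A]
Fix $R$ as in Theorem \ref{barriers}. Give $C(\R)$ the topology of locally uniform convergence, and consider the map $u\mapsto T_uu$ on the nonempty closed convex set
$$
\cE=\{u\in C(\R)\mid U^-\le u\le U^+\}.
$$
The derivative of $U^+$ jumps downward at its corner, and that of $U^-$ has no jump. So Theorem \ref{barriers} and Lemma \ref{operator}(1),(4) give, for $u\in\cE$,
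$$
U^-\le T_uU^-\le T_uu\le T_uU^+\le U^+ .
$$
Thus $\cE$ is mapped into itself. The image is relatively compact by Lemma \ref{operator}(2) and the Arzel\`a--Ascoli theorem. If $u_n\to u$ in $\cE$, dominated convergence shows first that $V_{u_n}'\to V_u'$ pointwise, and then that $T_{u_n}u_n\to T_uu$ pointwise. By Lemma \ref{operator}(2) the last convergence is locally uniform, so the map is continuous.

Let $U\in\cE$ be a fixed point. By Lemma \ref{operator}(3), the nonnegative pair $(U,V_U)$ solves \eqref{profile}. The inequalities $U^-\le U\le U^+$ give \eqref{tail}, as well as $\liminf_{x\to-\infty}U(x)>0$. Hence $U(-\infty)=\frac ab$ by Proposition \ref{limit}. Since $V_U$ has the same limits as $U$, \eqref{ends} holds.
\end{proof}

\subsection{Proof of Theorem B}

This subsection is not needed for Theorems C and D.

\begin{proof}[Proof of Theorem B]
Let $c_n\downarrow2\sqrt a$, and fix one $k$ that satisfies \eqref{k} for all $c_n$. Let $U_n$ be the fixed point constructed above for the speed $c_n$. It has no local minimum with value less than $\delta$, because at such a point \eqref{L} and \eqref{Vbounds} would give
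$$0=\cL_{U_n}U_n\ge U_n(a-\chi M-bU_n)=bU_n(\delta-U_n)>0 .$$
Translate $U_n$ so that $U_n(0)=\frac\delta2$ and $U_n>\frac\delta2$ on $(-\infty,0)$. This preserves the fixed point equation. Then $U_n$ is nonincreasing on $[0,\infty)$. Indeed, if $0\le x_1<x_2$ and $U_n(x_1)<U_n(x_2)$, the minimum of $U_n$ over $[-1,x_2]$ would be interior and at most $\frac\delta2$.

By Lemma \ref{operator}(2), a subsequence converges locally uniformly to some $U:\R\to[0,M]$. As $\alpha$ and $\beta$ depend continuously on $c$, dominated convergence gives $U=T_UU$ with $c=2\sqrt a$. Hence $\cL_UU=0$. On $(-\infty,0]$ we have $U\ge\frac\delta2$, so $U(-\infty)=\frac ab$ by Proposition \ref{limit}. By monotonicity, $U(\infty)$ exists and is at most $\frac\delta2<\frac ab$. The same proposition then forces $U(\infty)=0$. So $(U,V_U)$ is the required wave.
\end{proof}

\subsection{Proof of Theorem C}\label{secC}

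Since Theorem A supplies all speeds above $2\sqrt a$, it remains only to name thresholds with the stated limits.

\begin{proof}[Proof of Theorem C]
The function $\mu\mapsto c_\mu$ is strictly decreasing on $(0,\sqrt a]$, and $0<\mu^*(\chi)\le\min\{1,\sqrt a\}\le\mu_\tau$. Hence
$$2\sqrt a\le c_{\mu_\tau}\le c^*(\chi).$$
Also $\mu^*(\chi)$ is nonincreasing in $\chi$, so $c^*(\chi)$ stays bounded as $\chi\to0+$. Set
\begin{equation}\label{thresholds}
\chi^*_\tau=\frac b{2+\tau},\qquad c^*(\chi,\tau)=\frac{\tau\,c_{\mu_\tau}+\chi\,c^*(\chi)}{\tau+\chi},\qquad c^{**}(\chi,\tau)=c^*(\chi,\tau)+\frac1{\chi\tau}.
\end{equation}
The five limits follow from these bounds. If $c>c^*(\chi,\tau)$, then $c>c_{\mu_\tau}$. So $c=c_\mu$ for exactly one $\mu\in(0,\mu_\tau)$, and Theorem A gives the wave and \eqref{tail}.
\end{proof}

The printed limit discussed in Remark 1(ii) is also at least $2\sqrt a$ and stays bounded as $\tau\to0+$. Putting it in place of $c_{\mu_\tau}$ in \eqref{thresholds} gives the statement with that limit, $\mu$ being the root of $c_\mu=c$ in $(0,\sqrt a)$.

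\subsection{Proof of Theorem D}\label{secD}

Here $\tau\ge0$, $\chi\ge0$ and $c\in\R$ are arbitrary.

\begin{proof}[Proof of Theorem D]
Let $(U,V)$ be a nonnegative solution of \eqref{profile} satisfying \eqref{ends}, and suppose that $c<2\sqrt a$. At a zero of $U$ we would have $U'=0$, and uniqueness for linear ordinary differential equations would give $U\equiv0$. So $U>0$.

Let $W=V'+\tau cV$. As $x\to\infty$,
$$
W'=V-U\to0,\qquad \int_x^{x+1}W=V(x+1)-V(x)+\tau c\int_x^{x+1}V\to0 .
$$
Hence $W\to0$, and therefore $V'\to0$ and $V''=W'-\tau cV'\to0$.

The function $p=-U'/U$ is $C^1$ on $\R$ and satisfies
$$
p'=p^2-cp+a+\big(\chi V'p-\chi V''-bU\big).
$$
Since $c<2\sqrt a$, there is $\eta>0$ with $s^2-cs+a\ge2\eta(1+s^2)$ for all $s\ge0$. Consequently there is $x_0$ such that $p'\ge\eta(1+p^2)$ at every $x\ge x_0$ where $p(x)\ge0$. Because $U>0$ and $U(\infty)=0$, there is $x_1\ge x_0$ with $p(x_1)>0$. Then $p$ remains positive on $[x_1,\infty)$, and $(\arctan p)'\ge\eta$ there. This contradicts the boundedness of $\arctan p$.
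\end{proof}

\end{document}
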